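\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O(\mathbb D,\Omega)}

\begin{document}
\title[Green and Lempert functions for many poles]{Pluricomplex Green and Lempert functions for a large number of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lempert's theorem \cite{Lem} computes the pluricomplex Green function of a convex domain, with one pole, from a single analytic disc. This paper is about what remains of that theorem when the poles are numerous.

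Let $\Omega\subset\C^n$, $n\ge2$, be a bounded hyperconvex domain, for instance a bounded convex one, and let $S=\{a_1,\dots,a_N\}\subset\Omega$. All poles have weight one. Lelong's Green function \cite{Lel} is
$$
G_S(z):=\sup\{u(z): u\in PSH_-(\Omega),\ u(x)\le\log|x-a_j|+O(1),\ 1\le j\le N\},
$$
and Coman's Lempert function \cite{Co} is
$$
\ell_S(z):=\inf\Big\{\sum_{j=1}^N\log|\zeta_j| : \varphi\in\OO,\ \varphi(0)=z,\ \varphi(\zeta_j)=a_j\Big\},
$$
where $\D$ denotes the unit disc. One always has $G_S\le\ell_S$.

Coman proved equality for two poles in the ball, and conjectured it for all convex domains. Carlehed and Wiegerinck \cite{CW} disproved the version with unequal weights. Thomas and Trao \cite{TT} then found a counterexample with four equal weights in the bidisc, by letting poles collide. Further examples are due to Nikolov and Zwonek \cite{NZ} and, with three poles in the ball, to Thomas \cite{Th}. Equality does hold for two poles in the bidisc \cite{KTZ}.

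These counterexamples use special configurations, and they leave two questions. The first is whether $\ell_S$ is close to $G_S$ for ordinary pole sets. The second is whether the conjecture can be repaired by letting the disc return to the poles. If up to $m$ pre-images of $S$ are counted, one gets functions $\ell^m_S$ (Definition \ref{def:m}), which decrease to $G_S$ by Poletsky's formula \cite{Po2}, \cite{LS}. Thomas \cite[Question 4]{Th} asked whether a bounded number of pre-images is enough to attain $G_S$, and in particular whether four are enough for three poles in the ball.

We answer both questions. Let $S_N$ consist of $N$ independent random points with law $\mu$, say the uniform law on a smooth open set $U\Subset\Omega$. We prove that, almost surely,
\begin{equation}\label{limits}
\frac{G_{S_N}}{N^{1/n}}\longrightarrow u_\mu,
\qquad\qquad
\frac{\ell_{S_N}(z)}{(\log N)^2}\longrightarrow\frac{h_U(z)}{2n-2}.
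\end{equation}
Here $u_\mu$ solves $(dd^cu_\mu)^n=\mu$ with zero boundary values, and $h_U$ is the relative extremal function of $U$. The first limit is in $L^1(\Omega)$, and holds for every law which does not charge pluripolar sets (Theorem \ref{thm:Green}). The second holds at each given point (Theorem \ref{thm:Lempert}). So the two functions have different orders of magnitude, and even different shapes: the limit of the Lempert functions depends only on the support of $\mu$.

Nor can the conjecture be repaired. In every $\Omega$, almost surely for $N$ large,
$$
\ell^m_{S_N}(z)>G_{S_N}(z)\quad\text{for every $z\in\Omega\setminus S_N$ and every $m$,}
$$
and at a given point it takes at least $\exp(cN^{1/n}/\log^2N)$ pre-images to reach half of the Green function (Theorem \ref{thm:main}). In the ball, no finite number is enough for three poles (Theorem \ref{thm:ball}). We do not decide whether Poletsky's infimum is attained by discs with infinitely many pre-images.

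The published results closest to the first limit in (\ref{limits}) are those of Nivoche \cite{Ni} and Poletsky \cite{Po3}, who approximate plurisubharmonic functions by Green functions with specially constructed poles. Equidistribution of the poles is not sufficient for this (Remark \ref{rem:equi}). We know of no earlier result of the type of the second limit.

Section \ref{sec:def} collects definitions and known facts. Section \ref{sec:green} treats the Green function. Section \ref{sec:lemp} bounds the Lempert function from below, and Section \ref{sec:add} constructs discs which match that bound. Section \ref{sec:ball} gives the example in the ball, and Section \ref{sec:main} the counterexample in an arbitrary domain.

\section{Definitions}\label{sec:def}

Except in Section \ref{sec:ball}, we translate and dilate so that $0\in\Omega$ and $\operatorname{diam}\Omega\le1$. We normalize $dd^c$ so that $(dd^c\log|z|)^n=\delta_0$, and write
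$$
\MA(v):=(dd^cv)^n,\qquad L:=\log N,\qquad\kappa:=\frac1{2n-2}.
$$
Positive constants $c$, $C$ may change from line to line. They never depend on $N$ or on the analytic disc under consideration.

By \cite{De}, \cite{Lel}, $G_S$ is plurisubharmonic, $e^{G_S}$ is continuous on $\overline\Omega$, $G_S=0$ on $\partial\Omega$, and $\MA(G_S)=\sum_{a\in S}\delta_a$. Moreover $G_S$ depends continuously on the poles while they remain distinct. From the definition,
\begin{equation}\label{sub}
G_S+G_{S'}\le G_{S\cup S'}\le G_S,\qquad G_{\{a\}}(z)\ge\log|z-a|.
\end{equation}
The function $\ell_S(z)$ is upper semicontinuous in the poles (shrink the disc and add an interpolation polynomial). By a theorem of Nikolov and Pflug \cite{NP},
\begin{equation}\label{mono}
\ell_S\le\ell_{S'}\quad\text{when } S'\subset S.
\end{equation}

Given a probability measure $\mu$ on $\Omega$ without atoms, $a_1,a_2,\dots$ will be independent points with law $\mu$, and $S_N:=\{a_1,\dots,a_N\}$.

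Put $\phi_\xi(\zeta):=(\xi-\zeta)/(1-\bar\xi\zeta)$ and $\rho(\xi,\zeta):=|\phi_\xi(\zeta)|$. For $p\ge0$, cut $\{1-2^{-p}\le|\zeta|<1-2^{-p-1}\}$ into $2^p$ equal sectors. These are the \emph{boxes} $Q$ of generation $p$, and we set $|Q|:=2^{-p}$. Fix $r_0\in(1/2,1)$ such that all boxes have $\rho$-diameter at most $r_0$.

\begin{defn}\label{def:m}
Let $\varphi\in\OO$, $\varphi(0)\notin S$. A \emph{list of pre-images} is a finite family $Z$ of points of $\varphi^{-1}(S)$, in which each $\zeta$ occurs at most as often as the order of vanishing of $\varphi-\varphi(\zeta)$ at $\zeta$. Put $B_Z:=\prod_{\zeta\in Z}\phi_\zeta$ and, for $z\notin S$,
$$
\ell^m_S(z):=\inf\{\log|B_Z(0)|:\ \varphi\in\OO,\ \varphi(0)=z,\ \#Z\le m\}.
$$
\end{defn}

The maximum principle gives $G_S\circ\varphi\le\log|B_Z|$. Hence $G_S\le\ell^m_S$, and clearly $\ell^m_S\le\ell_S$ for $m\ge N$. In particular,
\begin{equation}\label{schwarz}
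|\varphi-a|\le|B_Z|\quad\text{if $Z$ is a list of pre-images of a single point $a$.}
\end{equation}

\begin{lemma}\label{lem:extremal}
If $z\notin S$ and $\ell^m_S(z)=G_S(z)$, there are $\varphi\in\OO$ with $\varphi(0)=z$ and a nonempty list $Z$ such that $G_S\circ\varphi=\log|B_Z|$ on $\D$.
\end{lemma}

\begin{proof}
Bounded hyperconvex domains are taut, so we can choose a minimizing sequence along which the discs converge in $\OO$ and the listed points converge in $\overline\D$. Discard the points which tend to the circle. The others tend to a list $Z$ for the limit disc $\varphi$, since multiplicities add up when zeros merge. Then $\log|B_Z(0)|=G_S(z)<0$. The function $G_S\circ\varphi-\log|B_Z|$ is subharmonic and nonpositive on $\D\setminus Z$ and vanishes at $0$, so it vanishes identically.
\end{proof}

We shall use Cegrell's convex cones \cite{Ce2}. The class $\mathcal E_0$ consists of the bounded plurisubharmonic functions with boundary limit $0$ and finite Monge-Amp\`ere mass. The class $\mathcal F$ consists of the decreasing limits of sequences in $\mathcal E_0$ with bounded masses; it contains $G_S$. The following facts are known.

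(A) If $\mu$ is a finite measure which vanishes on pluripolar sets, there is a unique $u_\mu\in\mathcal F$ with $\MA(u_\mu)=\mu$. Any $v\in\mathcal F$ with $\MA(v)\ge\mu$ satisfies $v\le u_\mu$. Moreover $\mu$ is absolutely continuous with respect to $\MA(\psi)$ for some $\psi\in\mathcal E_0$ \cite[5.11, 5.14, 5.15]{Ce2}. In particular $u_\mu+u_\nu\le u_{\mu+\nu}\le u_\mu$.

(B) If $v\in\mathcal F$ and $\psi\in PSH_-(\Omega)$ is bounded, then $\int|v|^n\MA(\psi)\le n!\,\|\psi\|_\infty^n\int\MA(v)$ \cite{Bl}. Taking $\psi=|z|^2-1$, we get $\|v\|^n_{L^n(\Omega)}\le C\int\MA(v)$.

(C) If $v\le w$ belong to $\mathcal F$ and $h\in\mathcal E_0$, then $\int(-h)\MA(w)\le\int(-h)\MA(v)$. This follows from $n$ integrations by parts, which are allowed in $\mathcal F$ \cite[Section 3]{Ce2}.

(D) If $h,v\in\mathcal E_0$, then $\int(h-v)(\MA(v)-\MA(h))\ge0$. To see this, apply the comparison principle \cite{BT} on $\{v+t<h\}$ and on $\{h+t<v\}$, and integrate over $t>0$.

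Finally, the relative extremal function of an open set $U\Subset\Omega$ is
$$
h_U:=\sup\{v\in PSH_-(\Omega): v\le-1\text{ on }U\}.
$$
It is plurisubharmonic. If $\partial U$ is of class $C^1$, then $h_U=-1$ on $\overline U$, because $U$ is not thin at its boundary points. By Poletsky's theorem \cite{Po1}, $|h_U(z)|$ is the supremum of the normalized length of $\partial\D\cap\varphi^{-1}(U)$, over all $\varphi:\overline\D\to\Omega$ holomorphic near $\overline\D$ with $\varphi(0)=z$.

\section{Removing one point}\label{sec:green}

\begin{thm}\label{thm:Green}
Let $\mu$ be a probability measure on $\Omega$ which vanishes on pluripolar sets. Then, almost surely, $N^{-1/n}G_{S_N}\to u_\mu$ in $L^1(\Omega)$.
\end{thm}

Write $u_N:=N^{-1/n}G_{S_N}$ and $G^j:=G_{S_N\setminus\{a_j\}}$. By (B), the $u_N$ are uniformly bounded in $L^n(\Omega)$. The proof uses the fact that $G^j$ is independent of $a_j$ and yet close to $G_{S_N}$. This is the leave-one-out principle of statistics, see for instance \cite{BE}.

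\begin{lemma}\label{lem:conc}
Almost surely, $u_N-\E u_N\to0$ in the sense of distributions.
\end{lemma}

\begin{proof}
By separability it is enough to consider one test function $\chi$, with $0\le\chi\le1$. Let $X_N:=-\int\chi G_{S_N}\,dV$ and $X^j:=-\int\chi G^j\,dV$. By (\ref{sub}) and (B), $0\le X_N-X^j\le C$.

The function $\frac1{N-1}\sum_jG^j$ belongs to the family which defines $G_{S_N}$. Therefore $\sum_j(X_N-X^j)\le X_N\le CN^{1/n}$. The Efron--Stein inequality \cite[Chapter 3]{BLM} gives
$$
\operatorname{Var}X_N\le\sum_j\E(X_N-X^j)^2\le CN^{1/n}.
$$
By Chebyshev's inequality and the Borel--Cantelli lemma, $X_N-\E X_N=o(N^{1/n})$ almost surely along $N_i:=i^{2n}$. For $N_i\le N\le N_{i+1}$, (\ref{sub}) and (B) give $0\le X_N-X_{N_i}\le C(N_{i+1}-N_i)^{1/n}=o(N^{1/n})$.
\end{proof}

The next lemma is essentially in \cite{Ce1}.

\begin{lemma}\label{lem:cont}
Let $\nu\le\MA(\psi)$ be a positive measure, with $\psi\in\mathcal E_0$. If $v_i\in\mathcal F$ have mass at most $1$ and converge in $L^1_{loc}$ to $w\in PSH(\Omega)$, then $\int v_i\,d\nu\to\int w\,d\nu$.
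\end{lemma}

\begin{proof}
By (B), the sequence is bounded in $L^2(\nu)$. Take a subsequence along which the integrals converge. By the Banach--Saks theorem, the Ces\`aro means of a further subsequence converge in $L^2(\nu)$, and a subsequence of these means converges $\nu$-almost everywhere. The means tend to $w$ in $L^1_{loc}$, so their upper limit equals $w$ off a pluripolar set \cite{BT}. Their limit in $L^2(\nu)$ is therefore $w$.
\end{proof}

For $v\in\mathcal E_0$, let $e(v):=\int(-v)\MA(v)$.

\begin{lemma}\label{lem:energy}
Suppose that $\mu$ has compact support, and put
$$
v_N:=N^{-1/n}\max\{G_{S_N},\,G^1-2L,\dots,\,G^N-2L\}.
$$
For $N$ large, $v_N\in\mathcal E_0$, and $\MA(v_N)$ is a probability measure carried by a fixed compact set. Almost surely, $v_N-u_N\to0$ in $L^1(\Omega)$ and $\MA(v_N)\to\mu$ weakly. Furthermore,
\begin{equation}\label{energy}
\E\,e(v_N)\le\E\int(-u_N)\,d\mu+2LN^{-1/n}.
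\end{equation}
\end{lemma}

\begin{proof}
The function $v_N$ is bounded, because $G^j$ is bounded near $a_j$. By (\ref{sub}), $G^j\le G_{S_N}-\log|z-a_j|$. So $v_N=u_N$ outside the union of the closed balls $\overline B(a_j,N^{-2})$. The volume of this union tends to $0$, and $u_N\le v_N\le0$. The bound in $L^n$ then shows that $v_N-u_N\to0$ in $L^1$.

Each connected component of the union has diameter at most $2/N$. By Stokes' theorem, it carries the same mass for $\MA(v_N)$ as for $\MA(u_N)=\frac1N\sum\delta_{a_j}$. Both measures vanish elsewhere, and the second tends to $\mu$ almost surely. Hence so does the first.

Finally, by (C),
$$
e(v_N)\le\int(-v_N)\MA(u_N)\le\frac{N^{-1/n}}N\sum_{j=1}^N\big(2L-G^j(a_j)\big).
$$
By independence, $\E\,G^j(a_j)=\E\int G_{S_{N-1}}d\mu\ge\E\int G_{S_N}d\mu$. This proves (\ref{energy}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Green}]
Write $u:=u_\mu$.

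{\it Case 1.} $\mu$ has compact support and $\mu\le\MA(\psi)$ with $\psi\in\mathcal E_0$.

Then $u\in\mathcal E_0$ by (A). Let $w$ be the weak limit in $L^n(\Omega)$ of a subsequence of $\E u_N$. We show that $w=u$. By Lemma \ref{lem:conc}, this will give $u_N\to u$ almost surely as distributions, hence in $L^1_{loc}$, hence in $L^1$ by the bound in $L^n$.

Along our subsequence, $u_N\to w$ almost surely as distributions. So we may take $w$ plurisubharmonic, and the convergence holds in $L^1_{loc}$. By Lemma \ref{lem:cont}, (B) and dominated convergence, the right hand side of (\ref{energy}) tends to $\int(-w)\,d\mu$, which is not random. By Fatou's lemma, $\liminf e(v_N)\le\int(-w)\,d\mu$ with positive probability. We can therefore fix one realization and a further subsequence such that
$$
v_N\to w\text{ in }L^1_{loc},\qquad\MA(v_N)\to\mu,\qquad\lim e(v_N)\le\int(-w)\,d\mu .
$$

We now use Minty's monotonicity argument \cite{Mi}. For $h\in\mathcal E_0$, (D) reads
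$$
\int(h-v_N)\MA(h)\le\int h\,\MA(v_N)+e(v_N).
$$
Lemma \ref{lem:cont} and the upper semicontinuity of $h$ give, in the limit,
\begin{equation}\label{minty}
\int(h-w)\MA(h)\le\int(h-w)\,d\mu .
\end{equation}
Let $\nu$ be Lebesgue measure on a ball relatively compact in $\Omega$. Then $u_\nu\in\mathcal E_0$, by comparison with a large multiple of $\max(|z|^2-2,A\psi)$, $A$ large. For $t>0$, the function $h:=u_{\mu+t\nu}$ lies between $u+t^{1/n}u_\nu$ and $u$, so it is in $\mathcal E_0$. Then (\ref{minty}) says that $\int(h-w)\,d\nu\le0$. Letting $t\to0$ and varying the ball, we get $u\le w$.

Next take $h=\theta u$ with $0<\theta<1$. This gives $\int(\theta u-w)\,d\mu\ge0$. Letting $\theta\to1$, we find that $w=u$ almost everywhere for $\MA(u)$. Since $w\le0$, the domination principle \cite[Corollary 4.5]{BT} gives $w\le u$. So $w=u$.

{\it Case 2.} The general case.

Let $\eps\in(0,1)$. By (A), there is a compact set $K$ with $\mu(K)\ge1-\eps$ such that $\mu':=\mu|_K$ is dominated by $\MA(\psi)$ for some $\psi\in\mathcal E_0$. The points $a_j$ which fall in $K$ form an independent sequence with law $\mu'/\mu(K)$, and their frequency is $\mu(K)$. By Case 1, $N^{-1/n}G_{S_N\cap K}\to u_{\mu'}$ almost surely. By (\ref{sub}), (A) and (B),
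$$
\limsup_N\|u_N-N^{-1/n}G_{S_N\cap K}\|_{L^1}+\|u-u_{\mu'}\|_{L^1}\le C\eps^{1/n}
$$
almost surely. Let $\eps$ tend to $0$ along a sequence.
\end{proof}

\begin{rem}\label{rem:equi}
If $S$ lies on $k$ hyperplanes $\{z_1=c_i\}$ which meet $\Omega$, then $G_S\ge\sum_i\log|z_1-c_i|$, so $\|G_S\|_{L^1}\le Ck$. Letting $k$ grow slowly with $N$, one gets sets which are equidistributed for $\mu$ and satisfy $N^{-1/n}G_S\to0$. The same bound shows that the limit is $0$ for a law carried by a hyperplane.
\end{rem}

\section{The limit of the Lempert function}\label{sec:lemp}

\begin{thm}\label{thm:Lempert}
Let $U\Subset\Omega$ be an open set with $C^1$ boundary. Suppose that $\mu$ has a density which vanishes off $U$ and lies between two positive constants on $U$. Then for every $z\in\Omega$, almost surely,
$$
\lim_{N\to\infty}\frac{\ell_{S_N}(z)}{(\log N)^2}=\frac{h_U(z)}{2n-2}.
$$
\end{thm}

We keep these hypotheses in this section and the next, and prove two inequalities.

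\begin{prop}\label{prop:low}
Almost surely, $\liminf L^{-2}\ell_{S_N}(z)\ge\kappa\,h_U(z)$.
\end{prop}

\begin{prop}\label{prop:up}
Almost surely, $\limsup L^{-2}\ell_{S_N}(z)\le\kappa\,h_U(z)$.
\end{prop}

Proposition \ref{prop:up} is proved in Section \ref{sec:add}. For Proposition \ref{prop:low}, we measure the set of configurations which lie on one disc. The determinant estimate below is in the spirit of \cite{BP}.

\begin{lemma}\label{lem:vol}
Let $k\ge2$ and $0<r_1\le\dots\le r_k\le r<1$. The points $(\varphi(\zeta_1),\dots,\varphi(\zeta_k))\in\C^{nk}$, where $\varphi\in\OO$, the $\zeta_j$ are distinct and $|\zeta_j|\le r_j$, lie in a compact set of volume at most
$$
k^{Ck}\prod_{j=1}^kr_j^{(2n-2)(j-1)},\qquad C=C(n,r).
$$
\end{lemma}

\begin{proof}
{\it Step 1.} We replace $\varphi$ by a polynomial. Let $s:=(1+r)/2$, and let $P_0$ be the Taylor polynomial of $\varphi$ of degree $D$. Its coefficients have norm at most $1$, and $|\varphi-P_0|\le s^D/(1-s)$ for $|\zeta|\le s$. By Newton's formula, with the divided differences written as Cauchy integrals over $|\zeta|=s$, the Lagrange interpolant of $\varphi-P_0$ at the $\zeta_j$ is bounded on $\D$ by
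$$
k\Big(\frac2{s-r}\Big)^k\frac{s^D}{1-s}.
$$
This is at most $1$ for $D=Ak$, where $A=A(r)$ is a large integer. So $\varphi(\zeta_j)=P(\zeta_j)$ for a polynomial map $P$ of degree at most $D$, with coefficients of norm at most $2$.

{\it Step 2.} Identify $P$ with its coefficients, and let $\Delta(P,\zeta)$ be an $nk\times nk$ minor of the Jacobian matrix of
$$
(P,\zeta_1,\dots,\zeta_k)\mapsto(P(\zeta_1),\dots,P(\zeta_k)).
$$
The rows of this matrix form $k$ blocks of size $n$. Suppose $\zeta_i=\zeta_j$, $i\ne j$, and let $\lambda$ be a linear form which vanishes on $P'(\zeta_i)$. The row vector equal to $\lambda$ in block $i$, to $-\lambda$ in block $j$ and to $0$ elsewhere annihilates the matrix. So the rank drops by at least $n-1$, and $\Delta$ vanishes to order at least $n-1$ there. Hence $\Delta(P,\cdot)$ is divisible by $\prod_{i<j}(\zeta_i-\zeta_j)^{n-1}$.

Let $\eta:=(1-r)/k$, so that $(1+\eta)r\le1$. When $|\zeta_j|\le(1+\eta)r_j$ for all $j$, the divisibility shows that every monomial which occurs in $\Delta(P,\cdot)$ has modulus at most $\prod_j((1+\eta)r_j)^{(n-1)(j-1)}$. There are at most $(nD+1)^k$ monomials. If the coefficients of $P$ have norm at most $3$, then $|\Delta|\le(nk)!\,(3D^2)^{nk}$ on the unit polydisc, which bounds the coefficients of $\Delta(P,\cdot)$. Therefore
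\begin{equation}\label{minor}
|\Delta(P,\zeta)|\le k^{Ck}\prod_jr_j^{(n-1)(j-1)}.
\end{equation}

{\it Step 3.} Let $\Phi(P,\omega):=(P(r_j\omega_j))_{j}$. This is a map from $\C^{nk+d}$ to $\C^{nk}$ with $d\le Ck$. Let $X$ be the set where the coefficients have norm at most $2$ and all $|\omega_j|\le1$, and let $X'$ be its $\eta$-neighborhood. Our points lie in $\Phi(X)$. The maximal minors of $d\Phi$ satisfy (\ref{minor}) on $X'$.

The fibers of $\Phi$ have dimension at least $d$ at each of their points. By Lelong's lower bound for the volume of an analytic set, a fiber which meets $X$ has $2d$-dimensional measure at least $(\pi\eta^2)^d/d!\ge k^{-Ck}$ in $X'$. The coarea formula gives
$$
k^{-Ck}\operatorname{vol}\Phi(X)\le\int_{X'}\det(d\Phi\,d\Phi^*)\,dV .
$$
The integrand is the sum of the squared moduli of the maximal minors. Their number and the volume of $X'$ are at most $C^k$, so the lemma follows.
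\end{proof}

Fix $r\in(1/2,1)$ and $\eps\in(0,1/2)$. Put $R:=\log\frac1{1-r}$. Let $\theta(x):=\min(1,\log\frac1x)$ for $0\le x\le r$, and $\theta(x):=0$ for $x>r$.

\begin{lemma}\label{lem:local}
Almost surely, for $N$ large, the following holds. If $\varphi\in\OO$ maps $\zeta_1,\dots,\zeta_k$ to distinct points of $S_N$, and all $|\zeta_j|\le r$, then
$$
\sum_j\theta(|\zeta_j|)\le(\kappa+\eps)(R+c_n)L,\qquad
\sum_j\min\Big(L,\log\frac1{|\zeta_j|}\Big)\le CL\log L,
$$
where $c_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Order the points by increasing modulus. Put
$$
t_j:=\min\Big(L,\log\frac1{|\zeta_j|}\Big),\qquad T_k:=\sum_{j\le k}(j-1)t_j .
$$
We claim that, for a suitable $C_1$, almost surely for $N$ large, all such configurations with $k\ge2$ satisfy
\begin{equation}\label{Tk}
(2n-2)T_k\le(k+3)L+C_1k\log(kL).
\end{equation}
Round each $t_j$ down to a number $t_j'\in\log\frac1r+\frac1k\mathbb Z$. This changes $T_k$ by at most $k$, and leaves at most $(kL+1)^k$ possible sequences. If (\ref{Tk}) fails, Lemma \ref{lem:vol} with $r_j=e^{-t_j'}$ shows that some $k$-tuple of distinct poles lies in a set, determined by $(t'_j)$, of volume at most $k^{Ck}N^{-k-3}(kL)^{-C_1k}$. There are at most $N^k$ such tuples, $k\le N$, and $\mu$ has bounded density. For $C_1$ large the total probability is at most $N^{-2}$, and the claim follows from the Borel--Cantelli lemma.

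We have $T_k\ge\frac12k(k-1)t_k$ and $t_k\ge\log\frac1r$. Since $k\le N$, (\ref{Tk}) first gives $k\le CL$. Then $\log(kL)=o(L)$. Applying (\ref{Tk}) to initial segments, we get for $N$ large
$$
T_j\le(\kappa+\eps)(j+3)L,\qquad\text{hence}\quad t_j\le\frac{10L}j\quad(1\le j\le k).
$$
This proves the second inequality, and shows that $k\le10Le^R$. Let $j_0:=\lceil L\rceil$. If $k>j_0$, summation by parts gives
$$
\sum_{j_0<j\le k}t_j\le\frac{T_k}{k-1}+\sum_{j_0<j<k}\frac{T_j}{j(j-1)}\le(\kappa+\eps)L\,(R+O(1)),
$$
with an absolute implied constant. The first $j_0$ values of $\theta$ add at most $L+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
The event $\operatorname{dist}(z,S_N)<1/N$ has probability $O(N^{1-2n})$, so almost surely it fails for $N$ large. Let $\varphi(0)=z$ and $\varphi(\zeta_j)=a_j$, $1\le j\le N$. By (\ref{schwarz}), $|\zeta_j|\ge1/N$. In $\sum\log(1/|\zeta_j|)$, the points with $|\zeta_j|\le r$ thus contribute $O(L\log L)$ by Lemma \ref{lem:local}. Those with $|\zeta_j|>1-1/N$ contribute at most $2$. Let $Z$ be the set of the remaining points.

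Let $Y$ be the union of the discs $\{\xi:\rho(\xi,\zeta)\le r\}$, $\zeta\in Z$. It does not contain $0$, and $1-|\xi|\ge(1-r)/2N$ on $Y$. Consider the invariant measure $d\Lambda:=\frac2\pi(1-|\xi|^2)^{-2}dA$, where $dA$ is area. With absolute implied constants,
$$
\int_{|\xi|\le s}\log\frac1{|\xi|}\,d\Lambda=\log\frac1{1-s}+O(1),\qquad
R':=\int\theta(|\xi|)\,d\Lambda=R+O(1).
$$
We use the mean value property of $\log|\xi|$ on each of the discs, and then Lemma \ref{lem:local} for $\varphi\circ\phi_\xi$:
\begin{align*}
R'\sum_{\zeta\in Z}\log\frac1{|\zeta|}
&=\int_Y\sum_{\zeta\in Z}\theta(\rho(\xi,\zeta))\log\frac1{|\xi|}\,d\Lambda(\xi)\\
&\le(\kappa+\eps)(R+c_n)L\int_Y\log\frac1{|\xi|}\,d\Lambda .
\end{align*}

Split $Y$ into $Y_1:=Y\cap\{h_U\circ\varphi<-1+\eps\}$ and $Y_2:=Y\setminus Y_1$. By subharmonicity, $Y_1$ occupies a proportion at most $|h_U(z)|/(1-\eps)$ of each circle centered at $0$. Its contribution to the last integral is thus at most $L|h_U(z)|/(1-\eps)+C$.

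The open set $\{h_U<-1+\eps\}$ contains a $\delta$-neighborhood of $\overline U$, for some $\delta>0$. So if $\xi\in Y_2$, then $\varphi$ oscillates by at least $\delta$ on $\{\rho(\xi,\cdot)\le r\}$. The integral of $|\varphi'|^2$ over $\{\rho(\xi,\cdot)<(1+r)/2\}$ is then at least $c(r,\delta)>0$. On that disc $1-|\zeta|$ is comparable to $1-|\xi|$. By Fubini's theorem and the bound $|\varphi|\le1$,
$$
\int_{Y_2}(1-|\xi|)\,d\Lambda\le C\int_\D|\varphi'(\zeta)|^2(1-|\zeta|)\,dA\le C .
$$
So $Y_2$ contributes $O(1)$. Altogether,
$$
-\ell_{S_N}(z)\le\frac{\kappa+\eps}{1-\eps}\cdot\frac{R+c_n}{R'}\,|h_U(z)|\,L^2+O(L\log L).
$$
Let $r\to1$ and $\eps\to0$ along sequences.
\end{proof}

\section{Adding many points}\label{sec:add}

\begin{proof}[Proof of Proposition \ref{prop:up}]
We build a random disc through random points $x_j$, adding one point at a time. Then we show that most of the $x_j$ which lie in $U$ can be regarded as points of $S_N$.

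Fix $\eps>0$, $0<\gamma<\kappa$, and an integer $M>4n$ with $\gamma<\kappa-3/M$. Put
$$
q:=M-4n,\qquad b:=\lfloor N^{1/M}\rfloor,\qquad\sigma:=b^{-\kappa(M-4)}.
$$
By Poletsky's theorem and Taylor approximation, there are a polynomial map $\varphi_*$ and a compact set $\Theta\subset\partial\D$, of normalized length $|\Theta|\ge|h_U(z)|-\eps$, such that $\varphi_*(0)=z$, $\varphi_*(\overline\D)\subset\Omega$ and $\varphi_*(\Theta)\subset U$. Fix $\eta>0$ such that $4(q+1)\eta$ is less than both $\operatorname{dist}(\varphi_*(\overline\D),\partial\Omega)$ and $\operatorname{dist}(\varphi_*(\Theta),\partial U)$. From now on $N$ is large.

{\it Step 1: the initial disc.} Let $\tau_0,\dots,\tau_q$ be independent and uniform in the ball of radius $\eta$ of $\C^{n-1}$. Set
$$
\varphi_0(\zeta):=\varphi_*(\zeta)+\sum_{p=0}^q\zeta^{b^p}(\eta,\tau_p).
$$
Its first coordinate $f$ is a nonrandom polynomial of degree $b^q$. On the annulus
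$$
V_l:=\{L^2b^{-l-1}\le\log(1/|\zeta|)\le b^{-l}\},\qquad1\le l\le q,
$$
we have $|\zeta^{b^p}|\ge1/e$ for $p\le l$, and $|\zeta^{b^p}|\le e^{-L^2}$ for $p>l$. Hence, uniformly on $V_l$,
\begin{equation}\label{fprime}
\zeta f'(\zeta)=\eta\,b^l\zeta^{b^l}(1+o(1)).
\end{equation}
We claim that for distinct $\zeta,\zeta'\in\bigcup_lV_l$,
\begin{equation}\label{sep}
f(\zeta)=f(\zeta')\ \Longrightarrow\ |\zeta^{b^p}-(\zeta')^{b^p}|\ge b^{-2}\ \text{ for some }0\le p\le q .
\end{equation}
If the points lie in different annuli, take for $p$ the larger of the two indices. Suppose that both lie in $V_l$ and that the conclusion fails. Let $s$ be the principal logarithm of $\zeta'/\zeta$. Then $|e^{b^ps}-1|\le eb^{-2}$ for $p\le l$. By induction, $|b^ps|\le6b^{-2}$ for $p\le l$, since this bound for $p$ implies that $b^{p+1}s$ is again a principal logarithm. Integrating (\ref{fprime}) along the path $\zeta e^{ts}$, $0\le t\le1$, we get $f(\zeta')-f(\zeta)=s\eta b^l\zeta^{b^l}(1+o(1))\ne0$. This proves (\ref{sep}).

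{\it Step 2: the corrections.} Let
$$
A_j:=\Big\{\frac{\gamma L}{j+1}<\log\frac1{|\zeta|}\le\frac{\gamma L}j\Big\},
$$
and let $J$ be the set of $j\ge1$ such that $A_j$ lies in some $V_l$. This means that $\gamma Lb^l\le j\le\gamma b^{l+1}/L-1$, so
\begin{equation}\label{total}
\sum_{j\in J}\frac{\gamma L}{j+1}=\Big(\frac{\gamma q}M+o(1)\Big)L^2 .
\end{equation}
From now on $i$ and $j$ range over $J$. Choose $\zeta_j$ uniformly in $A_j$ and $w_j$ uniformly in the ball of radius $\sigma$ of $\C^{n-1}$, all choices being independent of each other and of the $\tau_p$. Put $B_j(\zeta):=\zeta\prod_{i<j}\phi_{\zeta_i}(\zeta)$, and call $j$ \emph{good} if $|B_j(\zeta_j)|\ge b\sigma$. Define
\begin{align*}
\varphi_j(\zeta)&:=\varphi_0(\zeta)+\sum_{i<j,\ i\text{ good}}\frac{B_i(\zeta)}{B_i(\zeta_i)}\Big(\frac{1-|\zeta_i|^2}{1-\bar\zeta_i\zeta}\Big)^2(0,w_i),\\
x_j&:=\varphi_j(\zeta_j)+(0,w_j).
\end{align*}
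Let $\varphi$ be the map obtained by summing over all good $i$. Then $\varphi(0)=z$, and $\varphi(\zeta_j)=x_j$ for good $j$.

If a box contains $k$ good points, the last one satisfies $|B_j(\zeta_j)|\le r_0^{k-1}$, so $k\le CL$. Only $O(L)$ generations are involved. Within a generation, the squared factor above is $O((1+d)^{-2})$, where $d$ is the number of boxes between $\zeta_i$ and the direction of $\zeta$. So the norms of all the corrections add up to at most $CL^2/b=o(1)$ on $\D$. Consequently $\varphi\in\OO$, and $x_j\in U$ whenever $\zeta_j/|\zeta_j|\in\Theta$.

Next we show that, uniformly in $j$,
\begin{equation}\label{good}
\PP(j\text{ is not good})=O(1/L).
\end{equation}
Given $\zeta_j$, the variables $g_i:=\log(1/\rho(\zeta_i,\zeta_j))$, $i<j$, are independent. Since $|\zeta_i|<|\zeta_j|$, Jensen's formula shows that each has mean $\log(1/|\zeta_j|)\le\gamma L/j$. For $t\ge1$, the disc $\{\rho(\cdot,\zeta_j)<e^{-t}\}$ has diameter $O(e^{-t}L/j)$, and this also bounds the probability that $g_i>t$. So $g_i$ has second moment $O(L/j)$. Thus $\log(1/|B_j(\zeta_j)|)$ has conditional mean at most $\gamma L$ and conditional variance $O(L)$. As $\log(1/(b\sigma))\ge(\kappa-3/M+o(1))L$, Chebyshev's inequality gives (\ref{good}).

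{\it Step 3: the points are spread out.} Let $p_j$ be the density of $x_j$ given the past, that is, given the $\tau_p$ and the $(\zeta_i,w_i)$ with $i<j$. The map $(\zeta,w)\mapsto\varphi_j(\zeta)+(0,w)$ has real Jacobian $|f'(\zeta)|^2$. If $A_j\subset V_l$, this is at least $cb^{2l}$ on $A_j$, and the area of $A_j$ is at least $cb^{-2l-2}$. Writing $x^1$ for the first coordinate of $x$, we get
$$
p_j(x)\le Cb^2\sigma^{2-2n}\,\#\{\zeta\in A_j: f(\zeta)=x^1,\ |x-\varphi_j(\zeta)|\le\sigma\}.
$$

Put $F:=\sum_ip_i$. To estimate $\E F(x_j)$, condition on all the $(\zeta_i,w_i)$. This fixes the corrections. It also fixes the solutions of $f(\zeta)=f(\zeta_j)$, of which there are at most $b^q$. Let $\zeta\ne\zeta_j$ be a solution which lies in some $A_i$. The last $n-1$ coordinates of $x_j-\varphi_i(\zeta)$ are equal to $\sum_p(\zeta_j^{b^p}-\zeta^{b^p})\tau_p$ plus a constant. By (\ref{sep}), they have norm at most $\sigma$ with probability at most $(\sigma b^2/\eta)^{2n-2}$. The $A_i$ are disjoint, so
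\begin{equation}\label{spread}
\E F(x_j)\le Cb^2\big(\sigma^{2-2n}+b^{q+4n-4}\big)=2Cb^{M-2}\le2CN/b^2 .
\end{equation}

{\it Step 4: comparison with independent points.} We use a version of the soft local times of Popov and Teixeira \cite{PT}. The sets
$$
E_j:=\Big\{(x,s)\in\C^n\times(0,\infty):\ b\sum_{i<j}p_i(x)<s\le b\sum_{i\le j}p_i(x)\Big\}
$$
are disjoint, have volume $b$, and $E_j$ is determined by the past. Using additional independent randomness, draw a Poisson variable $\nu_j$ of mean $b$, and form a set $\Pi_j$ of $\nu_j$ points of $E_j$ as follows. The first point is uniform on the segment of $E_j$ above $x_j$. The others are independent and uniform in $E_j$. Given the past, now including the $\Pi_i$ with $i<j$, the first point is also uniform in $E_j$. So $\Pi_j$ is conditionally a Poisson process of intensity $1$ on $E_j$.

Add a conditionally independent Poisson process of intensity $1$ on the complement of $\bigcup E_j$, and call the union $\Pi$. For $g\ge0$ continuous with compact support, the variable
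$$
\exp\Big(-\sum_{y\in\Pi_j}g(y)+\int_{E_j}(1-e^{-g})\Big)
$$
has conditional mean $1$, and the same holds for the complement. Multiplying, we get $\E\exp(-\sum_\Pi g)=\exp(-\int(1-e^{-g}))$. So $\Pi$ is a Poisson process of intensity $1$ on $\C^n\times(0,\infty)$.

Let $c_0>0$ bound the density of $\mu$ from below on $U$. Let $S'$ be the projection to $\C^n$ of $\Pi\cap(U\times(0,c_0N/2])$. It is a Poisson process whose intensity is at most $N\mu/2$. A process of intensity $N\mu/2$ consists of a Poisson number, with mean $N/2$, of independent points with law $\mu$. We can therefore couple $S'$ and $S_N$ so that $S'\subset S_N$ with probability $1-O(1/N)$.

{\it Step 5: conclusion.} Call $j$ \emph{lost} if it is not good, or $\nu_j=0$, or $bF(x_j)>c_0N/2$. By (\ref{good}) and (\ref{spread}), this has probability $O(1/L)$. If $j$ is not lost and $\zeta_j/|\zeta_j|\in\Theta$, then $\varphi(\zeta_j)=x_j\in S'$. The $x_j$ are almost surely distinct.

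Give $j$ the weight $\gamma L/(j+1)\le\log(1/|\zeta_j|)$. By (\ref{total}) and Markov's inequality, the lost indices have total weight at most $\eps L^2$ with probability $1-O(1/L)$. The events $\zeta_j/|\zeta_j|\in\Theta$ are independent, each of probability $|\Theta|$, and the weights are at most $1/b$. Chebyshev's inequality and (\ref{mono}) now show that
$$
\ell_{S_N}(z)\le-\Big(|\Theta|\frac{\gamma q}M-2\eps\Big)L^2
$$
with probability $1-O(1/L)$.

The exceptional probabilities are summable along $N=\lceil e^{k^2}\rceil$, $k\ge1$. The ratio of consecutive values of $L$ along this sequence tends to $1$, and $\ell_{S_N}$ decreases with $N$. So, almost surely, $\limsup L^{-2}\ell_{S_N}(z)\le-|\Theta|\gamma q/M+2\eps$. Let $M\to\infty$, $\gamma\to\kappa$ and $\eps\to0$ along sequences. This proves the proposition, and with it Theorem \ref{thm:Lempert}.
\end{proof}

\section{An example in the ball}\label{sec:ball}

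We turn to the number of pre-images, beginning with the special case raised in \cite{Th}. The method is that of Ross and Witt Nystr\"om \cite{RW}, who used a Legendre transform to relate extremal discs to the topology of a Hele-Shaw flow.

\begin{thm}\label{thm:ball}
Let $\Omega$ be the unit ball of $\C^2$, $0<a<1$, $\alpha_j:=ae^{2\pi ij/3}$ and $S:=\{(\alpha_j,0):j=1,2,3\}$. There are points of $\Omega\setminus S$ at which $\ell^m_S>G_S$ for every $m$.
\end{thm}

\begin{proof}
Denote the coordinates by $(z,w)$, and put $H(z):=-\frac12\log(1-|z|^2)$. For $0<t<1$, let
$$
\psi_t(z):=\inf\{G_S(z,w)-t\log|w|:\ 0<|w|<e^{-H(z)}\}.
$$
Since $G_S$ does not depend on $\arg w$, Kiselman's minimum principle \cite{Ki} shows that $\psi_t$ is subharmonic on $\D$. Put $d_t:=tH-\psi_t\ge0$.

{\it Step 1.} Let $d_{j,t}$ be the analogous function for the single pole $(\alpha_j,0)$. Then $d_{j,t}\le d_t$, and $tH-d_{j,t}$ is subharmonic. With $\rho_j:=\rho(z,\alpha_j)$ and $y:=|w|^2/(1-|z|^2)$, the Green function of that pole is $\frac12\log(\rho_j^2+(1-\rho_j^2)y)$. So
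$$
-2d_{j,t}=\inf_{0<y<1}\big[\log(\rho_j^2+(1-\rho_j^2)y)-t\log y\big].
$$
The bracket is convex in $\log y$, and vanishes at $y=1$ with slope $1-\rho_j^2-t$. Hence $d_{j,t}$ is positive exactly on the disc $\Delta_j(t):=\{\rho_j^2<1-t\}$. It is continuous off $\alpha_j$. Taking $y=\rho_j^2$ gives $-d_{j,t}\le(1-t)\log\rho_j+C$.

Choose $t_0$ so that the three discs $\Delta_j(t_0)$ are pairwise tangent. Their closures surround the origin without containing it. The function $t_0H-\sum_jd_{j,t_0}$ is subharmonic off the three points of tangency and continuous at them, so it is subharmonic on $\D$. Let $0\le\chi\le1$ be a smooth function with compact support in $\D\setminus\bigcup\overline{\Delta_j(t_0)}$, equal to $1$ near $0$. As $H$ is strictly subharmonic, we can fix $t<t_0$ so close to $t_0$ that
$$
\psi:=\frac t{t_0}\Big(t_0H-\sum_jd_{j,t_0}\Big)+\Big(1-\frac t{t_0}\Big)(1-\chi)\sum_j\log\rho_j
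$$
is subharmonic. We have $\psi\le tH$, and $\psi\le(1-t)\log\rho_j+C$ near $\alpha_j$. Thus $t\log|w|+\psi(z)\le G_S$, that is, $\psi\le\psi_t$.

It follows that $\psi_t=tH$ near $0$. On the other hand, $d_t>0$ on the domain $V:=\bigcup\Delta_j(t)$, which contains a loop around $0$.

{\it Step 2.} Take $z_0\in V$ different from the $\alpha_j$. Since $d_t(z_0)>0$, the infimum which defines $\psi_t(z_0)$ is attained at some $w_0$. Suppose that $\ell^m_S(z_0,w_0)=G_S(z_0,w_0)$, and let $\varphi=(\varphi_1,\varphi_2)$ and $Z$ be given by Lemma \ref{lem:extremal}. Then
$$
t\log|\varphi_2|+\psi_t\circ\varphi_1\le G_S\circ\varphi=\log|B_Z|,
$$
with equality at $0$, hence everywhere. So off $Z$ the function $\psi_t\circ\varphi_1$ is harmonic, and
$$
d_t\circ\varphi_1=t\,(H\circ\varphi_1+\log|\varphi_2|)-\log|B_Z|\le-\log|B_Z| .
$$
The right hand side tends to $0$ at $\partial\D$, while $d_t$ is lower semicontinuous and positive on $V$. Hence $\varphi_1$ is not constant, and $\varphi_1:\varphi_1^{-1}(V)\to V$ is proper. It is therefore a finite branched covering.

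Choose a loop in $V$ which winds once around $0$ and avoids the critical values. Some multiple of it lifts to a closed curve in $\D$. By the argument principle, $\varphi_1$ has a zero. But $\psi_t$ is strictly subharmonic near $0$, so $\psi_t\circ\varphi_1$ cannot be harmonic off $Z$. This is a contradiction.
\end{proof}

\section{The main counterexample}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\Omega\subset\C^n$, $n\ge2$, be any bounded hyperconvex domain. Let $\mu$ have bounded density and compact support in $\Omega$. Almost surely, for $N$ large,

{\rm(i)} $\ell^m_{S_N}(z)>G_{S_N}(z)$ for all $z\in\Omega\setminus S_N$ and all $m\ge1$;

{\rm(ii)} $\ell^m_{S_N}(z)\ge-C(\log N)^2\log(2m)$ for all $m\ge1$ and all $z$ with $\operatorname{dist}(z,S_N)\ge1/N$.
\end{thm}

By Theorem \ref{thm:Green} and Hartogs' lemma, for each compact $K\subset\Omega$ there is $c>0$ such that, almost surely for $N$ large,
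\begin{equation}\label{deep}
G_{S_N}\le-cN^{1/n}\quad\text{on }K.
\end{equation}
With (ii), this gives the lower bound for the number of pre-images stated in the Introduction. The proof of the theorem rests on two lemmas.

\begin{lemma}\label{lem:few}
Almost surely, for $N$ large and for every $\varphi\in\OO$, at most $CL$ poles lie within distance $1/N$ of $\varphi(\{|\zeta|\le r_0\})$.
\end{lemma}

\begin{proof}
Truncate the Taylor series at degree $CL$, and round the coefficients with precision $N^{-2}$. We obtain a family of at most $e^{CL^2}$ polynomial maps, uniformly Lipschitz on $\{|\zeta|\le r_0\}$, which approximate every $\varphi$ within $1/N$ on that disc. The $2/N$-neighborhood of the image of the disc under one of them is covered by $CN^2$ balls of radius $C/N$. Its measure is thus at most $CN^{2-2n}\le CN^{-2}$, and it contains $k$ poles with probability at most $(C/N)^k$. For $k=\lceil C'L\rceil$ with $C'$ large, the sum of these probabilities over the family is at most $N^{-2}$.
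\end{proof}

For a list $Z$, let $W(Z)$ be the sum of $|Q|$ over all boxes $Q$ which meet one of the segments $[0,\zeta]$, $\zeta\in Z$.

\begin{lemma}\label{lem:count}
Assume the conclusion of Lemma \ref{lem:few}. If $\varphi\in\OO$ and $\operatorname{dist}(\varphi(0),S_N)\ge1/N$, then every list $Z$ of pre-images of $S_N$ satisfies
$$
\sum_{\zeta\in Z}\log\frac1{|\zeta|}\le CL^2\,W(Z).
$$
\end{lemma}

\begin{proof}
We may assume $Z\neq\emptyset$, so that $W(Z)\ge1$. The points with $|\zeta|<1/2$ are mapped to at most $CL$ different poles. By (\ref{schwarz}) at $0$, each pole contributes at most $L$ to the sum. It remains to bound $\sum_Z(1-|\zeta|)$.

Let $\zeta\in Z$ and $a:=\varphi(\zeta)$. There is a point of $[0,\zeta]$ at which $|\varphi-a|=1/N$. Choose one, let $Q$ be its box, and assign $\zeta$ to the pair $(Q,a)$. By Lemma \ref{lem:few}, applied after an automorphism of $\D$, each box occurs with at most $CL$ poles.

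Fix a pair $(Q,a)$ which occurs, and $\xi\in Q$ with $|\varphi(\xi)-a|=1/N$. If $\zeta$ is assigned to this pair, then $[0,\zeta]$ meets $Q$, so $|1-\bar\xi\zeta|\le C|Q|$. Thus
$$
2\log\frac1{\rho(\xi,\zeta)}\ge1-\rho(\xi,\zeta)^2=\frac{(1-|\xi|^2)(1-|\zeta|^2)}{|1-\bar\xi\zeta|^2}\ge c\,\frac{1-|\zeta|}{|Q|}.
$$
By (\ref{schwarz}) at $\xi$, the left hand sides add up to at most $2L$. So the pair contributes at most $CL|Q|$ to $\sum_Z(1-|\zeta|)$. Summing over the pairs finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\#Z\le m$, then
$$
W(Z)\le\sum_{p\ge0}\min(1,m2^{-p})\le C\log(2m),
$$
and (ii) follows from Lemma \ref{lem:count}.

For (i), let $K\subset\Omega$ be a compact neighborhood of the support of $\mu$. Take $N$ so large that (\ref{deep}) and Lemma \ref{lem:few} apply, and that $\operatorname{dist}(\partial K,S_N)\ge1/N$. Suppose that $\ell^m_{S_N}(z)=G_{S_N}(z)$ for some $m$ and some $z\notin S_N$. Lemma \ref{lem:extremal} gives a disc $\varphi$ with $G_{S_N}\circ\varphi=\log|B_Z|$.

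Since $|B_Z|$ tends to $1$ at the circle, $\varphi^{-1}(K)$ is compact. It contains a neighborhood of $Z$. Let $\xi$ be one of its points of largest modulus. Then $\xi\neq0$, $\varphi(\xi)\in\partial K$, and $Z\subset\{|\zeta|\le|\xi|\}$. An automorphism of $\D$ which sends $\xi$ to $0$ maps this last disc to a disc in $\D$ with $0$ on its boundary. After reparametrizing $\varphi$, we may therefore assume that
$$
\varphi(0)\in\partial K,\qquad Z\subset\{|\zeta-\tfrac12|\le\tfrac12\},
$$
and we still have $G_{S_N}\circ\varphi=\log|B_Z|$.

The segments $[0,\zeta]$, $\zeta\in Z$, lie in this horodisc, on which $|\zeta|\le\cos\arg\zeta$. So they meet at most $C2^{p/2}$ boxes of generation $p$. Hence $W(Z)\le C\sum_p2^{-p/2}$, a bound which does not depend on $m$. By (\ref{deep}) and Lemma \ref{lem:count},
$$
cN^{1/n}\le-G_{S_N}(\varphi(0))=\sum_{\zeta\in Z}\log\frac1{|\zeta|}\le C(\log N)^2 .
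$$
The constants depend neither on $z$ nor on $m$, so this is impossible for $N$ large.
\end{proof}

\end{document}
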